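\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Fusion of strontium condensates by measurement and feedback:\\ Larger without being slower}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We propose a scheme that lifts the limit set by phase coherence on the size of a Bose-Einstein condensate (BEC). A square array of $M$ independent BECs of $n$ atoms is united by one round of nearest-neighbor interference and one phase imprint. We prove that the fraction of atoms missing from the common orbital is of order $\sqrt{\ln M/n}$, and that this order is optimal for the architecture. Our bound includes detector efficiency, atom number variations, and interactions during the feedback delay. For $10^4$ copies of the known two-second source of $^{84}$Sr and a delay of 2\,ms, it gives a BEC of $9\times10^8$ atoms. Furthermore, we determine how many atoms fusion has to cost. Without interactions, an adaptive scheme brings any state of $N$ bosons in two modes into one mode with a mean loss of at most $7\log_2N-12$ atoms, whereas every fixed measurement on two Poissonian BECs costs at least $\sqrt n-3/4$. For $M$ such BECs the minimum loss is of order $M\ln n$. All results are analytical, and no experiment is reported.
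\end{abstract}

\maketitle

\section{Introduction}

Large atom number and short cycle time are the two figures of merit of a BEC source, and they usually compete. Stellmer, Grimm, and Schreck optimized each of them for strontium \cite{Stellmer,Review}. They obtained $1.1\times10^7$ condensed atoms of $^{84}$Sr in about 50\,s, or $10^5$ atoms in 2\,s. They expected that a wider trap and a higher flux would give nearly $10^8$ atoms. They also noted where this route ends: a cloud that is too wide cannot become phase coherent within its lifetime. Other species have reached $10^8$ to $10^9$ atoms by evaporation in magnetic traps \cite{Stam,Hydrogen}, and much smaller BECs have been made in less than a second \cite{Vendeiro,Xin}.

The time needed to build up coherence has since been measured. In an isolated homogeneous gas, the squared coherence length grows at a limiting rate $D=3.4(3)\,\hbar/m$, whatever the interaction strength \cite{Martirosyan}. For $^{84}$Sr this corresponds to $200\,\mu$m within the 15-s lifetime of the large BEC of Ref.~\cite{Stellmer}. The authors of Ref.~\cite{Martirosyan} ask whether a fundamentally different preparation protocol can break this limit.

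One alternative is to unite small BECs. Two BECs have been merged in an optical trap \cite{Chikkatur}, and a lossy cavity has been proposed to lock their phases \cite{Jaksch}. Detecting a few atoms also establishes a relative phase \cite{Javanainen,Castin}, and this phase has been read out with weak Bragg scattering \cite{Saba}. The closest precursor of the present work is M{\o}lmer's proposal to unite two noninteracting BECs by such a measurement \cite{Molmer}. Related optical schemes merge Fock states \cite{Cable,Motes} or correct the phases of laser beams from tapped light \cite{Tapped}. Local measurements with feedback are also known to create long-range order in spin models \cite{Lu}.

In this article, we treat the fusion of arbitrarily many BECs and establish its cost. The idea of uniting by measurement is due to the works above. Our contributions are a guarantee for large interacting arrays, a fusion scheme with logarithmic loss, and lower bounds of matching order for both. The gain in atom number comes from running many sources in parallel, and we do not increase the flux of a single source.

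The text is organized in the following way. Section~\ref{sec:model} defines the model and provides the tools. In Sec.~\ref{sec:array} we derive the atom number of a fused array and apply the result to $^{84}$Sr. In Sec.~\ref{sec:log} we reduce the loss to a logarithmic number of atoms per source, and in Sec.~\ref{sec:lower} we show that no scheme based on atom counting scales better. We conclude in Sec.~\ref{sec:end}.

\section{Model and procedures}
\label{sec:model}

We first describe the sources and the sequence (Sec.~\ref{sec:seq}). We then analyze the measurement of one relative phase (Sec.~\ref{sec:link}), the reconstruction of all phases (Sec.~\ref{sec:recon}), and the limit on the available information (Sec.~\ref{sec:fisher}).

\subsection{Sources and sequence}
\label{sec:seq}

The sources occupy the sites $x$ of an $L\times L$ square array, with $M=L^2\ge4$. Each is described by one mode $a_x$ with a Poissonian atom number of mean $n_x$. This state is the same as a mixture of coherent states with amplitudes
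\begin{equation}
\alpha_x=\sqrt{n_x}\,e^{i\theta_x},
\end{equation}
where the $\theta_x$ are independent and uniformly distributed. The $n_x$ have the average $n$ and satisfy $|n_x-n|\le\sigma n$ with $\sigma\le0.05$. They are otherwise arbitrary and need not be known. Expectation values over phases and counts are denoted by $\mathrm E$.

The sequence has three steps.

(i) A short pulse couples a fraction $\tau$ out of every trap, in four equal shares directed to the four neighbors. Shares that leave the array are discarded.

(ii) On each link between neighbors, the two shares interfere and are counted with efficiency $\eta$ and fringe contrast $V$.

(iii) Estimates $\hat\theta_x$ are computed from the counts. After a delay $t_d$, a light pulse imprints the phase $-\hat\theta_x$ on trap $x$ \cite{Denschlag}.

During the delay, the atoms in each trap interact through $H=(\hbar\chi/2)\,a_x^{\dagger2}a_x^2$, where $\hbar\chi$ is the derivative of the chemical potential with respect to atom number. We define $\Theta=\chi nt_d$. The outcoupled atoms propagate freely, and static phase offsets of traps and links are taken to be calibrated.

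\subsection{Measurement of one relative phase}
\label{sec:link}

Consider a link $e=(x,y)$ with $\theta_e=\theta_y-\theta_x$. Both shares are split in half, and the halves are combined on two beam splitters in quadrature. For given phases, the four counts $k_l$, $l=0,\dots,3$, are independent Poisson variables with means
\begin{equation}
\lambda_l=\frac{\eta\tau}{16}\Big[n_x+n_y+2V\sqrt{n_xn_y}\cos\Big(\theta_e-\frac{l\pi}2\Big)\Big].
\end{equation}
We estimate $\theta_e$ by the argument of $Z=\sum_li^lk_l$, chosen at random if $Z=0$, and call the error $\epsilon_e\in(-\pi,\pi]$. We will show that
\begin{equation}
\mathrm E\,\epsilon_e^2\le1.1\,v,\qquad
P\big(|\epsilon_e|\ge\pi/4\big)\le2e^{-1/(5v)},
\label{eq:link}
\end{equation}
provided that
\begin{equation}
v\equiv\frac{4}{(1-\sigma)\,\eta V^2\tau n}\le\frac1{120}.
\label{eq:v}
\end{equation}

Fix $\theta_e$. The mean of $Z$ is $ze^{i\theta_e}$ with $z=\eta\tau V\sqrt{n_xn_y}/4$. The total mean count is $\kappa=\eta\tau(n_x+n_y)/4\ge2z$. Since $\lambda_0+\lambda_2=\lambda_1+\lambda_3$, the projection of $Z$ onto any direction has variance $\kappa/2$. The quantity $v_0=\kappa/(2z^2)$ obeys $1/z\le v_0\le v$. By Bernstein's inequality, a projection exceeds its mean by $d$ or more with probability at most
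\begin{equation}
\exp[-d^2/(\kappa+2d/3)].
\label{eq:bern}
\end{equation}
An error $\epsilon_e\ge\pi/4$ requires $\mathrm{Im}[Ze^{-i(\theta_e+\pi/4)}]\ge0$, which is a deviation by $d=z/\sqrt2$. Equation~(\ref{eq:bern}) with $z\le\kappa/2$ bounds its probability by $e^{-1/(5v_0)}$. Negative errors are treated in the same way, which proves the second part of Eq.~(\ref{eq:link}).

For the first part, write $Ze^{-i\theta_e}/z=1+\xi+i\zeta$. The event $\xi<-1/2$ has probability at most $e^{-3/(28v_0)}$ by Eq.~(\ref{eq:bern}). Otherwise
\begin{equation}
\epsilon_e^2\le\frac{\zeta^2}{(1+\xi)^2}\le\zeta^2(1-2\xi+8\xi^2),
\end{equation}
and the last expression is nonnegative for all $\xi$. All cumulants of a Poisson variable equal its mean. This gives $\mathrm E\xi^2=\mathrm E\zeta^2=v_0$, $\mathrm E\xi\zeta=0$, $|\mathrm E\zeta^2\xi|\le v_0/z$, and $\mathrm E\zeta^2\xi^2\le v_0^2+v_0/z^2$. Hence
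\begin{equation}
\mathrm E\,\epsilon_e^2\le v_0+10v_0^2+8v_0^3+\pi^2e^{-3/(28v_0)}\le1.1\,v.
\end{equation}

We now average over the phases. The reflection $\theta_e\to-\theta_e$ exchanges $k_1$ and $k_3$, so $\epsilon_e$ has zero mean. The phases $\theta_e$ and $\theta_{e'}$ of two different links are independent, even if the links share a site. The errors are therefore pairwise independent.

\subsection{Reconstruction of the phases}
\label{sec:recon}

We use least-squares reconstruction, as in adaptive optics \cite{Fried}. Its relation to resistor networks and its extension to angles are discussed in Refs.~\cite{Barooah,Abbe}. Let $(B\theta)_e=\theta_y-\theta_x$, let $\Lambda=B^TB$ be the lattice Laplacian, and let $\Lambda^+$ be its pseudoinverse.

We first add multiples of $2\pi$ to the measured values so that their oriented sum around each plaquette lies in $(-\pi,\pi]$. This is done by keeping all vertical links and the bottom row, and adjusting the other horizontal links row by row. With the resulting vector $y$ we set $\hat\theta=\Lambda^+B^Ty$. Cosine transforms do this in $O(M\ln M)$ operations, or $O(\ln M)$ parallel steps. The computing time is part of $t_d$.

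Call a run regular if $|\epsilon_e|<\pi/4$ on all links. There are fewer than $2M$ links, so an irregular run has probability
\begin{equation}
P_{\rm irr}\le4Me^{-1/(5v)}.
\label{eq:irr}
\end{equation}
Write $y=B\theta+\epsilon+2\pi k$ with integers $k_e$. In a regular run, the errors around a plaquette add up to less than $\pi$ in modulus, so the $k_e$ around it add up to zero. Thus $k$ is the gradient of an integer function, and
\begin{equation}
\hat\theta_x=\theta_x+\phi_x-\Phi\pmod{2\pi},\qquad\phi\equiv\Lambda^+B^T\epsilon,
\label{eq:phi}
\end{equation}
with $\Phi$ independent of $x$. The variable $\phi$ is defined in every run. Section~\ref{sec:link} gives $\mathrm E\phi_x=0$ and
\begin{equation}
\frac1M\sum_x\mathrm E\,\phi_x^2\le1.1\,vG,\qquad G\equiv\frac{\mathrm{tr}\,\Lambda^+}M.
\label{eq:phivar}
\end{equation}

The eigenvalues of $\Lambda$ are $4\sin^2(\pi j/2L)+4\sin^2(\pi k/2L)$ with $0\le j,k<L$. From $t^2/(1+t^2)\le\sin^2t\le t^2$ we find that $G$ lies between $\Sigma$ and $\Sigma+1/4$, where $\pi^2\Sigma$ is the sum of $1/(j^2+k^2)$ over $(j,k)\ne(0,0)$. Terms with $jk=0$ contribute at most $\pi^2/3$. For the others we use $\sum_{k\ge1}1/(j^2+k^2)\le\pi/(2j)$. Therefore
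\begin{equation}
G\le\frac34+\frac{\ln M}{4\pi}.
\label{eq:G}
\end{equation}
Comparison with an integral shows that also $G\ge\ln M/(4\pi)-O(1)$.

\subsection{Limit on the phase information}
\label{sec:fisher}

For the lower bounds we need a circular form of the van Trees inequality \cite{Gill}. Let $F$ be the Fisher matrix of the counts, averaged over the phases. Let $g_{xy}$ be the mean of $e^{i(\theta_x-\theta_y)}$ conditioned on the counts. For any real vector $h$ with $h_x-h_y=1$,
\begin{equation}
1-\mathrm E|g_{xy}|^2\ge\frac1{1+h^TFh}.
\label{eq:trees}
\end{equation}
To prove this, let $p(\theta)$ be the posterior density and $\gamma=\theta_x-\theta_y-\arg g_{xy}$. With averages taken over $p$, integration by parts gives
\begin{equation}
|g_{xy}|=\langle\cos\gamma\rangle=-\langle\sin\gamma\;h\cdot\nabla\ln p\rangle.
\end{equation}
The Cauchy-Schwarz inequality yields $|g_{xy}|^2\le(1-|g_{xy}|^2)I$, where $I=\langle(h\cdot\nabla\ln p)^2\rangle$. Since $\mathrm EI=h^TFh$, Jensen's inequality gives Eq.~(\ref{eq:trees}).

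A detector that sees only two sources has a mean count $\lambda=\rho[1-c\cos(\theta_e-\theta_0)]$ with $0\le c\le1$. Its Fisher information obeys
\begin{equation}
(\partial\lambda/\partial\theta_e)^2/\lambda\le2\rho,
\label{eq:2rho}
\end{equation}
because $c^2\sin^2t\le(1-c\cos t)(1+c\cos t)$.

\section{A large BEC at the cycle time of a small one}
\label{sec:array}

Before fusion, no orbital holds more than about $n$ atoms. Here we show that the sequence of Sec.~\ref{sec:seq} places almost all atoms in the fixed orbital $A=M^{-1/2}\sum_xa_x$. Let $f=\mathrm E\langle A^\dagger A\rangle/(Mn)$. This fraction refers to the initial atom number and involves no postselection. The largest eigenvalue of the one-body density matrix, which defines the condensate, is at least $fMn$. Under condition~(\ref{eq:v}), our main result is
\begin{align}
1-f\le{}&\tau+\sigma^2+1.13\,v\Big(\frac34+\frac{\ln M}{4\pi}\Big)\nonumber\\
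&+1.1\,\Theta^2\Big(\sigma^2+\frac1n\Big)+17Me^{-1/(5v)}.
\label{eq:main}
\end{align}

To derive it, fix the phases and the counts. Beam splitters map coherent states to products of coherent states, so after step (i) trap $x$ has the amplitude $\sqrt{1-\tau}\,\alpha_x$. The interaction multiplies $\langle a_x\rangle$ by exactly $\exp[(1-\tau)n_x(e^{-i\chi t_d}-1)]$. In a regular run, Eq.~(\ref{eq:phi}) then gives
\begin{equation}
\langle a_x\rangle=\sqrt{(1-\tau)n_x}\;e^{i\Phi'}e^{-\Gamma_x}e^{-i(\phi_x+\psi_x)}
\end{equation}
after the imprint. Here $\Phi'$ is common to all sites, and
\begin{align}
\Gamma_x&=(1-\tau)n_x(1-\cos\chi t_d)\le\frac{(1+\sigma)\Theta^2}{2n},\\
\psi_x&=(1-\tau)(n_x-n)\sin\chi t_d,\qquad|\psi_x|\le\sigma\Theta.
\end{align}
We use $e^{-\Gamma}\cos t\ge1-\Gamma-t^2/2$. In an irregular run we choose any $\Phi'$ and use $|\langle a_x\rangle|\le\sqrt{(1-\tau)n_x}$, which costs at most an additional 2 in this inequality. Since $\mathrm E\phi_x=0$,
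\begin{equation}
\frac{\mathrm E\,\mathrm{Re}\big(e^{-i\Phi'}\langle a_x\rangle\big)}{\sqrt{(1-\tau)n_x}}
\ge1-\Gamma_x-\frac{\psi_x^2+\mathrm E\phi_x^2}2-2P_{\rm irr}.
\end{equation}
The average of $\sqrt{n_x/n}$ over the array is at least $1-\sigma^2/2$, and each term is at most $\sqrt{1+\sigma}$. Summing over $x$ and using Eq.~(\ref{eq:phivar}), we obtain
\begin{equation}
\mathrm E\,\mathrm{Re}\big(e^{-i\Phi'}\langle A\rangle\big)\ge\sqrt{(1-\tau)Mn}\,(1-\Delta/2),
\end{equation}
where
\begin{align}
\Delta=\sigma^2+\sqrt{1+\sigma}\,\big[&(1+\sigma)\Theta^2/n+\sigma^2\Theta^2\nonumber\\
&+1.1\,vG+4P_{\rm irr}\big].
\end{align}
Now $\langle A^\dagger A\rangle\ge|\langle A\rangle|^2$ and Jensen's inequality give $f\ge1-\tau-\Delta$. Inserting Eqs.~(\ref{eq:irr}) and (\ref{eq:G}) and $\sigma\le0.05$ proves Eq.~(\ref{eq:main}).

Under ideal conditions ($\sigma=\Theta=0$, $\eta=V=1$), we can choose $\tau=2\sqrt{G/n}$. The last term of Eq.~(\ref{eq:main}) is then negligible as long as $\ln M$ is below a small constant times $n$, and $1-f=O(\sqrt{\ln M/n})$. A single round of measurements thus unites a number of BECs that is exponentially large in $n$.

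This order cannot be improved by better use of the outcoupled atoms. Take $n_x=n$, and allow any passive interferometer and counting on each link, any estimator, and any final orbital. A link receives $\tau n/2$ atoms, so Eq.~(\ref{eq:2rho}) gives $F\le\tau n\Lambda$. The minimum of $h^T\Lambda h$ under $h_x-h_y=1$ is $1/R_{xy}$, where $R_{xy}=\Lambda^+_{xx}+\Lambda^+_{yy}-2\Lambda^+_{xy}$ is the effective resistance. The average of $R_{xy}$ over all pairs is $2G$. Moreover $R_{xy}\le16G$, since the normalized eigenvectors of $\Lambda$ have squared entries of at most $4/M$. Equation~(\ref{eq:trees}) now gives
\begin{equation}
\frac1{M^2}\sum_{x,y}\mathrm E|g_{xy}|^2\le1-\frac{2G}{16G+\tau n}.
\end{equation}
The conditional one-body density matrix is $(1-\tau)n\,g$, and its largest eigenvalue is bounded by its Hilbert-Schmidt norm. Hence $1-f$ is at least both $\tau$ and $G/(16G+\tau n)$. For every $\tau$ this implies
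\begin{equation}
1-f\ge\frac{\sqrt{G/n}}{1+16\sqrt{G/n}}.
\end{equation}

We now apply Eq.~(\ref{eq:main}) to the fast $^{84}$Sr source of Ref.~\cite{Stellmer}, which has $n=10^5$, a peak density $n_0=2.6\times10^{14}\,$cm$^{-3}$, and a scattering length of $a=123\,a_0$. The chemical potential is $\mu=4\pi\hbar^2an_0/m=\hbar\times1.61\times10^4\,$s$^{-1}$, and the Thomas-Fermi approximation gives $\hbar\chi n=2\mu/5$. We assume $\sigma=0.02$, $\eta V^2=0.5$, and a spacing of $30\,\mu$m. Atoms with two photon recoils at 689\,nm reach the middle of a link in 1.1\,ms, and we assume $t_d=2\,$ms, so that $\Theta=12.9$. The choice $\tau=0.012$ gives $v=1/147$.

\begin{table}[b]
\caption{Fusion of $^{84}$Sr sources with $10^5$ atoms and a 2-s cycle. The values of $f$ and $fMn$ are lower bounds from Eq.~(\ref{eq:main}) for the parameters in the text, with $t_d=2\,$ms. The last column is the time $\ell^2/D$ for coherence to cross the width $\ell$ of the array by coarsening. It extrapolates Ref.~\cite{Martirosyan} and serves only as a benchmark.}
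\label{tab:summary}
\begin{tabular*}{\columnwidth}{@{\extracolsep{\fill}}ccccc}
\hline\hline
array & $\ell$ (mm) & $f$ & $fMn$ & $\ell^2/D$ (s)\\
\hline
$20\times20$ & 0.6 & 0.903 & $3.6\times10^7$ & 140\\
$40\times40$ & 1.2 & 0.902 & $1.4\times10^8$ & 560\\
$100\times100$ & 3.0 & 0.901 & $9.0\times10^8$ & 3500\\
\hline\hline
\end{tabular*}
\end{table}

The results are listed in Tab.~\ref{tab:summary}. The largest array holds 80 times more condensed atoms than the large BEC of Ref.~\cite{Stellmer}, at the cycle time of the small one. Most of the deficit (0.075) stems from interactions during the delay, and this term does not depend on $M$. Coherence outruns the limit of Ref.~\cite{Martirosyan} because the phase information travels through the classical controller instead of the gas.

These numbers are predictions of the model, and an experiment would face three demands. First, the array needs $M$ times the atomic flux and trapping light of one source. Second, collisions of outcoupled atoms with their parent cloud must be suppressed, which may require a lower density. Third, readout and computation must fit into $t_d$.

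Equation~(\ref{eq:main}) describes the state just after the imprint, when the BEC could be released. Uncoupled traps would dephase again, so storage requires tunnel coupling with a Josephson energy $E_J$. In the harmonic approximation, a phase mode with Laplacian eigenvalue $\lambda$ then oscillates at $\omega=(\chi E_J\lambda/\hbar)^{1/2}$, and a number deviation $\delta N$ adds $\chi\,\delta N/\omega$ to its amplitude. Uncorrelated deviations of size $\sigma n$ therefore add a phase variance of order $\hbar\chi\sigma^2n^2G/E_J$, which does not grow in time. This is an estimate. We have not proved that coherence persists under the full many-body dynamics.

\section{Fusion with logarithmic atom loss}
\label{sec:log}

The scheme above sacrifices of order $\sqrt n$ atoms per source, as expected from the $1/\sqrt k$ phase uncertainty after $k$ detections \cite{Castin}. Here we show that a logarithmic number suffices if the interferometer is adjusted after each detection. We now neglect interactions, assume ideal detectors, and allow beam splitters between any two modes. In return, the input state is arbitrary.

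We define the loss $K$ as the mean input atom number minus the mean atom number in the output mode. For every two-mode state with mean atom number at most $\bar N$, where $\bar N\ge7$, we will achieve
\begin{equation}
K\le7\log_2\bar N-12.
\label{eq:log}
\end{equation}
The scheme uses no other knowledge of the state. It belongs to the family of nulling and adaptive phase measurements \cite{Dolinar,Wiseman}.

Let $a$ be the output mode and $b$ the mode to be emptied, with number operators $n_a$ and $n_b$. The scheme has stages $j=1,\dots,J$. In stage $j$ we set $p=2^{-j-1}$ and define an angle $\delta\in(0,\pi/2)$ by
\begin{equation}
\tan\delta=\frac{\sqrt{p(1-p)}}{1-2p}.
\end{equation}
Then $s=\sin\delta$ satisfies $s^2=p(1-p)/(1-3p+3p^2)$, and $p\le s^2\le1-p$. Three signal detectors weakly monitor the modes
\begin{equation}
c_l=\sqrt{1-p}\;b+\sqrt p\;e^{2\pi il/3}a,\qquad l=0,1,2,
\end{equation}
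each with outcoupling rate $r/3$. After a click of detector $l$, we apply a beam splitter $U_l$ with
\begin{equation}
U_l^\dagger bU_l=b\cos\delta-a\,e^{2\pi il/3}\sin\delta.
\end{equation}
In addition, a timing detector monitors both $a$ and $b$ with rate $rq$, where $q=s^2/2$. Its first click ends the stage. After the last stage, mode $b$ is discarded.

We follow the fraction $X=\langle n_b/N\rangle$, where $N=n_a+n_b$ and $n_b/N=0$ in the vacuum. Coherences between different $N$ never affect the counts, so $N$ can be treated as a classical variable. It is constant between clicks. We may therefore divide all rates by $rN$, which changes neither the statistics of the click sequence nor the state after each click. In this rescaled time, the timing detector fires at the rate $q$ for every state. If no atom is left, we let it continue fictitiously.

Let $Y_l=e^{2\pi il/3}b^\dagger a+\mathrm{H.c.}$ and $R=(1-p)n_b+pn_a$. Then
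\begin{align}
c_l^\dagger c_l&=R+\sqrt{p(1-p)}\,Y_l,\\
U_l^\dagger n_bU_l-n_b&=s^2(n_a-n_b)-s\cos\delta\;Y_l.
\end{align}
We denote the average over $l$ by a bar and normal ordering by colons. Since $\overline{Y_l}=0$ and $\overline{{:}Y_l^2{:}}=2n_an_b$, our choice of $\delta$ gives the exact identity
\begin{align}
&\overline{c_l^\dagger(U_l^\dagger n_bU_l-n_b)c_l}\nonumber\\
&\quad=s^2\,{:}\big[R(n_a-n_b)-2(1-2p)n_an_b\big]{:}\nonumber\\
&\quad=s^2\,{:}N(pN-n_b){:}\;=s^2(N-1)(pN-n_b).
\end{align}
We also have $\overline{c_l^\dagger n_bc_l}=Rn_b-(1-p)n_b$. For $N\ge2$, the rate of change of $n_b/N$ under the signal detectors and the feedback is therefore
\begin{align}
&\frac1N\bigg[\frac{\overline{c_l^\dagger U_l^\dagger n_bU_lc_l}}{N-1}-\frac{Rn_b}N\bigg]\nonumber\\
&\quad=s^2\Big(p-\frac{n_b}N\Big)-\frac{(1-2p)\,n_an_b}{N^2(N-1)}.
\end{align}
For $N=1$ the rate is $-(1-p)n_b\le-s^2n_b$, and for $N=0$ it vanishes. Every state thus obeys
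\begin{equation}
\dot X\le s^2(p-X).
\label{eq:Xdot}
\end{equation}

The duration of a stage is exponentially distributed. Let $X_{\rm in}$ be the initial value and $X_{\rm out}=\int_0^\infty qe^{-qt}X(t)\,dt$ the mean value just before the timing click. Multiplying Eq.~(\ref{eq:Xdot}) by $e^{-qt}$ and integrating gives
\begin{equation}
X_{\rm out}\le(X_{\rm in}+2p)/3.
\end{equation}
The timing click removes a randomly chosen atom, which does not increase $X$. If $X_{\rm in}\le4p$, then $X_{\rm out}\le2p$, which is the same condition for the next stage. It holds trivially in the first stage, so $X\le2^{-j}$ after stage $j$.

The signal detectors click at the rate $\langle R/N\rangle\le p+X$. Their mean number of clicks in a stage is at most
\begin{equation}
(p+X_{\rm out})/q\le6p/s^2\le6.
\end{equation}
Together with the timing click, each halving of the bound on $X$ costs at most seven atoms. This holds for each initial atom number separately, so the discarded mode contains at most $2^{-J}\bar N$ atoms on average, and
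\begin{equation}
K\le7J+2^{-J}\bar N.
\end{equation}
We choose $J$ such that $t=2^{-J}\bar N$ lies in $[7,14)$. On this interval $t-7\log_2t<-12$, which proves Eq.~(\ref{eq:log}).

The scheme can be applied to its own output. Consider $M=2^k$ modes in any joint state, each with mean atom number at most $n$, where $n\ge4$. We fuse them in pairs. Level $j$ consists of $2^{k-j}$ fusions with $\bar N=2^jn$, and $\sum_{j=1}^kj2^{k-j}\le2(M-1)$. Hence
\begin{equation}
K\le(M-1)(7\log_2n+2).
\label{eq:tree}
\end{equation}
All remaining atoms occupy exactly one mode. For $n=10^5$ the loss is below 120 atoms per source, however large $M$ is. The price is $O(\ln n)$ feedback operations per source and the transport of atoms between distant traps. For $^{84}$Sr, interactions would also have to be suppressed. This scheme therefore marks what atom counting can do in principle, while that of Sec.~\ref{sec:array} is closer to existing experiments.

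\section{Minimum atom loss}
\label{sec:lower}

We return to independent Poissonian sources with $n_x=n$ and allow any combination of vacuum modes, passive linear optics, atom counting, and feedback. Nondestructive probes and cavity schemes \cite{Jaksch} lie outside this class.

For given phases, all modes remain coherent. A counted mode has an amplitude $u^\dagger\alpha$, where the vector $u$ depends only on earlier counts. The output mode has an amplitude $w^\dagger\alpha$. We may assume that all discarded modes are counted at the end. Unitarity then gives, in every run,
\begin{equation}
W\equiv\sum uu^\dagger=1-ww^\dagger,\qquad K=\mathrm E\,\alpha^\dagger W\alpha.
\label{eq:W}
\end{equation}

\subsection{Fixed measurements}

Suppose that two sources are measured in a way fixed in advance, and that only the output mode is chosen afterwards. Let $W_0$ be the sum of $uu^\dagger$ for this measurement and $t=\mathrm{tr}\,W_0$. It removes $nt$ atoms on average. By Eq.~(\ref{eq:2rho}) its Fisher information is at most $2nt$, and Eq.~(\ref{eq:trees}) gives $1-\mathrm E|g_{12}|\ge1/(2+4nt)$.

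The conditional one-body density matrix of the remaining atoms is $nTgT^\dagger$ with $T^\dagger T=1-W_0$. For $t\le1$ its second eigenvalue is at least $(1-t)n(1-|g_{12}|)$, and these atoms miss any output mode. Minimizing over $t$, we obtain
\begin{equation}
K\ge nt+\frac{(1-t)n}{2+4nt}\ge\sqrt n-\frac34.
\end{equation}
For $t>1$ we have $K>n$, so the bound still holds. Two of the large BECs of Ref.~\cite{Stellmer} thus lose more than 3300 atoms with any fixed measurement, but fewer than 160 with the scheme of Sec.~\ref{sec:log}.

\subsection{Adaptive measurements}

For $n\ge1$, every adaptive scheme obeys
\begin{equation}
K\ge\frac{M-1}{36}\ln n-M.
\label{eq:lower}
\end{equation}
The constants are crude, and the bound is useful only asymptotically. Together with Eq.~(\ref{eq:tree}), it shows that the minimum loss is of order $M\ln n$ for large $n$. The proof uses a log-determinant potential, a common device in adaptive estimation.

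We write $\theta_x=\theta_x^0+\delta_x$, with $\theta_x^0$ uniform and with independent $\delta_x$ of density $\cos^2(\pi\delta_x/2\beta)/\beta$ on $[-\beta,\beta]$, where $\beta=n^{-1/4}$. We condition on $\theta^0$ and absorb it into $u$ and $w$. Then
\begin{equation}
\alpha_x=\sqrt n\,(1+i\delta_x+r_x),\qquad n|r|^2\le M/4,
\label{eq:lin}
\end{equation}
because $|r_x|\le\beta^2/2$. We resolve all counts in time, so that clicks occur at a rate $\lambda=|u^\dagger\alpha|^2$ and $W=\int uu^\dagger dt$.

Let $\mathrm E_t$ be the posterior mean at time $t$, $C$ the posterior covariance of $\delta$, and $S$ the gradient of the log posterior. Integration by parts gives $\mathrm E_t[(\delta-\mathrm E_t\delta)S^T]=-1$. By the Cauchy-Schwarz inequality,
\begin{equation}
C\ge\mathcal J^{-1},\qquad\mathcal J\equiv\mathrm E_t[SS^T]+\beta^{-2}.
\end{equation}
Initially $\mathcal J=(1+\pi^2)\beta^{-2}$. A variance is at most the second moment about any constant, so Eq.~(\ref{eq:lin}) gives, for every vector $u$,
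\begin{equation}
n\,u^\dagger\mathcal J^{-1}u\le n\,u^\dagger Cu\le2\,\mathrm E_t|u^\dagger\alpha|^2+2n\,\mathrm E_t|u^\dagger r|^2.
\label{eq:step}
\end{equation}

For given $\delta$, the vector $S$ is a martingale whose increments have covariance $\nu\nu^Tdt$, where $\nu=\nabla\lambda/\sqrt\lambda$. Explicitly, $\nu_x=2\sqrt n\,\mathrm{Re}(e^{i\omega}u_x^*e^{i\delta_x})$ with a phase $\omega$ common to all $x$. Concavity of $\ln\det$ gives
\begin{align}
\frac d{dt}\mathrm E\ln\det\mathcal J&\le\mathrm E\,\nu^T\mathcal J^{-1}\nu\nonumber\\
&\le8n\,\mathrm E\,u^\dagger\mathcal J^{-1}u+8\,\mathrm E|u|^2.
\end{align}
In the second line we have used $|e^{i\delta_x}-1|\le\beta$, $\mathcal J^{-1}\le\beta^2$, and $n\beta^4=1$. We insert Eq.~(\ref{eq:step}) and integrate over time. Since $u$ depends only on the past and $0\le W\le1$, the total increase of $\mathrm E\ln\det\mathcal J$ is at most
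\begin{equation}
16K+16n\,\mathrm E\,r^\dagger Wr+8\,\mathrm E\,\mathrm{tr}\,W\le16K+12M.
\label{eq:inc}
\end{equation}

At the final time we add the real matrix $Q=n\,\mathrm{Re}\,W$ to $\mathcal J$. By concavity and Eq.~(\ref{eq:step}), this increases $\mathrm E\ln\det\mathcal J$ by at most
\begin{equation}
\mathrm E\,\mathrm{tr}(\mathcal J^{-1}Q)\le2K+M/2.
\label{eq:last}
\end{equation}
The matrix $\mathrm{Re}(ww^\dagger)$ is positive semidefinite with trace at most 1, so at most one of its eigenvalues exceeds $1/2$. By Eq.~(\ref{eq:W}), $Q$ has $M-1$ eigenvalues of at least $n/2$, and
\begin{equation}
\ln\det(\mathcal J+Q)\ge M\ln\beta^{-2}+(M-1)\ln(\sqrt n/2).
\end{equation}
Comparison with Eqs.~(\ref{eq:inc}) and (\ref{eq:last}) yields
\begin{equation}
18K+\big[12.5+\ln(1+\pi^2)\big]M\ge(M-1)\ln(\sqrt n/2),
\end{equation}
which implies Eq.~(\ref{eq:lower}).

\section{Conclusions}
\label{sec:end}

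We have shown, within a model of single-mode sources, that the size of a BEC need not be limited by the spreading of coherence. One round of local measurements unites exponentially many BECs, with a deficit of optimal order $\sqrt{\ln M/n}$. With the demonstrated two-second $^{84}$Sr source as the building block, the model gives close to $10^9$ atoms in one orbital [see Tab.~\ref{tab:summary}]. With adaptive counting, the cost of fusion falls from $\sqrt n$ to $\ln n$ atoms per source, and this order is also optimal.

Two features make these results possible. The errors of different links are uncorrelated and average out over the many paths through the array. And a detector near a dark fringe gains a fixed factor in precision for a fixed number of atoms.

The results do not concern the Fermi gases of Ref.~\cite{Stellmer}, and they do not set an experimental record. The sharp constant in the logarithmic loss and the long-time coherence of the coupled array remain open. A small array would suffice for a first test, since the fraction in the common orbital should rise from about $1/M$ to about 90\% when the feedback is switched on.

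\end{document}
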